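# A short proof that CL12 is adequate and preserves amplitude, space and time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Japaridze proved that the system CL12 of computability logic is sound and complete, and that its rule of Logical Consequence preserves amplitude, space and time complexity, down to logarithmic space. We give short, self-contained proofs. An interactive solution of a formula is replaced by an ordinary partial function of the same complexity, and a CL12-proof then prescribes a bounded composition of such functions. The two preservation theorems become the two textbook ways of evaluating a composition: store the intermediate values, or recompute them.

## 1. Results and earlier work

All definitions are recalled in Section 2. For a sequent $X$, let $\kappa$ be the greatest length of a constant in $X$, or $0$ if there is none.

**Theorem A (adequacy).** *The following are equivalent.*

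1. *CL12 proves $X$.*
2. *$X$ has a logical solution.*
3. *$X$ has a well-behaved logical solution with amplitude $\max(\ell,\kappa)$, constant space and linear time.*

*The solution in (3) can be constructed effectively from a proof of $X$.*

**Theorem B (preservation).** *From a $b$-line CL12-proof of $X=(E_1,\dots,E_n\mathrel{\circ\!\!-}F)$ and machines $N_1,\dots,N_n$, one can effectively construct machines $M_1,M_2$ with the following property.*

*Suppose that, under some interpretation, each $N_i$ solves $E_i$ in amplitude $a$, space $s$ and time $t$, where $a,s,t$ are nondecreasing and $a(x)\ge\max(x,\kappa)$. Put $R=a^b(\ell)$, the $b$-fold iterate. Then both machines solve $F$ under that interpretation in amplitude $R$, within these bounds:*

| | space | time |
|---|---|---|
| $M_1$ | $O(s(R)+R)$ | $O(t(R)+R)$ |
| $M_2$ | $O(s(R)+\log R)$ | $O\big((t(R)+R)^{b+2}\big)$ |

Throughout, $O(g)$ means at most $C(g+1)$, where $C$ depends only on the proof and the given machines, and $\log R$ is the binary length of $R$.

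**Earlier work.** Japaridze proved in [2] that CL12 is sound and complete, and that it preserves time and space for classes of bounds that contain the polynomials and are closed under composition. The strongest previous results are the three main theorems of [1]:

- Theorem 8.2 is Theorem A.
- Theorem 10.3 assumes $s(x),t(x)\ge x$ and gives space $O(s(R))$ and time $O(t(R))$. It follows from the row for $M_1$.
- Theorem 11.1 assumes $s(x)\ge\log x$ and $t(x)\ge\max(x,s(x))$. It gives space $O(s(R))$ and time $O(t(R)^d)$, with $d$ depending only on the proof. It follows from the row for $M_2$.

These results are surveyed in [3] and applied in [4]. I know of no proofs of the complexity bounds other than those in [1].

**What is new.** The contribution is a simpler proof. In [1], a machine for the sequent is built by nested simulations. The $N_i$ are normalized so that they never leave a move unfinished, and their buffers are bounded (Appendices A and B there). All these machines are then simulated together, by a separate construction for each preservation theorem. The second construction uses eight-component "sketches", a global history, three procedures and an index argument to bound their mutual recursion.

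Here Lemma 2 removes timing from each $N_i$ separately, and none of that apparatus is needed. One algorithm gives both preservation theorems. It covers replication and free variables directly, whereas [1, §11] leaves these generalizations to the reader. As by-products, the hypothesis $t\ge s$ disappears, and the solution in Theorem A is a two-way finite automaton with output.

**Borrowed ideas.** Following a proof upwards as a strategy is Japaridze's idea [5]. So is simulating a machine against an adversary that answers instantly [1]. The completeness argument is a shortened form of his [2]. Composition by recomputation is classical [6, 7] and is also used in [1]. No result of these papers is assumed. The only substantial outside result we use is first-order compactness.

**On monotonicity.** The statements in [1] do not say that $a,s,t$ are nondecreasing, but the proofs use this, and it is necessary. Consider the provable sequent
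$$\sqcap x\sqcup y\,(y=f(x)),\ \ \sqcap x\sqcup y\,(y=g(x))\ \mathrel{\circ\!\!-}\ \sqcap x\sqcup y\,(y=g(f(x))).$$
Let $f$ delete the last bit. Let $g$ fix numerals of even length and write those of odd length twice. The premises have solutions of amplitude $a(\ell)=\ell$ for even $\ell$ and $a(\ell)=2\ell$ for odd $\ell$. For even $\ell\ge4$ the conclusion needs magnitude $2\ell-2>a^b(\ell)$. For $s$ and $t$, take instead a computable 0/1-valued $g$ that is trivial at even lengths and outside PSPACE at odd ones. Bounds that are not monotone should be replaced by their least nondecreasing majorants.

## 2. Definitions

### Formulas and games

Formulas are those of first-order logic with equality, with negation on atoms only, extended by the *choice operators* $A\sqcap B$, $A\sqcup B$, $\sqcap xA$ and $\sqcup xA$. The constants are the binary numerals, and $0$ has length zero. An *interpretation* is a first-order structure. No variable is both free and bound in a sequent.

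A *site* is an occurrence of a choice subformula outside the scope of all other choice operators. The classical formula $\|A\|$ results from replacing the $\sqcap$-sites of $A$ by truth and its $\sqcup$-sites by falsity.

A closed formula is a game between the machine $\top$, which owns the $\sqcup$-sites, and the environment $\bot$, which owns the $\sqcap$-sites. At any time, a player may *resolve* a site it owns. It replaces a binary choice by its component $i\in\{0,1\}$, or a quantified choice by its instance at a constant $c$. The move is written as the site's address (its path through $\wedge$ and $\vee$), followed by $i$ or $\#c$.

A *run* is a sequence of moves labelled $\top$ or $\bot$. The first player to move illegally loses. A legal run leads to a formula $A'$, and the machine wins it iff $\|A'\|$ is true.

This is the recursive definition of [1] unfolded. There too a move turns the game into that of the resolved formula, so only the winner of the empty run needs checking. This is immediate by induction: an unresolved site is lost by its owner, and $\wedge,\vee,\forall,\exists$ act on winners as they do on truth values.

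In a closed sequent $E_1,\dots,E_n\mathrel{\circ\!\!-}F$, the succedent $F$ is played as above. Each $E_i$ starts as a one-node tree, in which ownership of sites is reversed. There are two kinds of antecedent move:

- The machine may *replicate* a leaf, giving it two children that carry its current formula.
- A resolving move names a node and is made in all leaves at or below that node. It must be legal in each. It is *focused* if the node is a leaf.

We identify a position with the closed sequent formed by the leaves and the succedent. On replication, one child takes its parent's place in the list and the other goes last. Along any maximal path of an eventual tree, the formula changes finitely often, so it has a *limit*. The machine loses a legal run iff $\|A\|$ is true for every such limit $A$ and $\|F'\|$ is false for the final succedent $F'$.

If a formula or sequent has free variables, the environment first gives them values by moves $\#c$, and loses if it never does.

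The *skeleton* of a move or run is obtained by deleting the constants after $\#$. The skeleton of a legal run determines its position up to constants.

### Machines and complexity

A machine (an HPM in [1]) is a deterministic Turing machine with finitely many work tapes, a write-only buffer, and a read-only *run tape* showing the run so far. No head can move right from a blank cell. On entering a move state, the machine plays the contents of its buffer and empties it. The environment may make finitely many moves in any cycle. In particular, it may move in cycle $0$, or directly after a machine move in the same cycle.

A *solution* wins every play. A *logical solution* does so under every interpretation.

The *magnitude* of a legal move is the length of its constant after $\#$, or $0$ if it has none. The *background* $\ell$ of a cycle is the greatest magnitude of an earlier environment move, or $0$ if there is none. A machine has

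- *amplitude* $a$ if each of its moves has magnitude at most $a(\ell)$;
- *space* $s$ if, before each cycle, it has written on at most $s(\ell)$ cells of each work tape;
- *time* $t$ if each of its moves comes within $t(\ell)$ cycles of the last earlier environment move, or of cycle $0$ if there is none.

A solution is *well behaved* if it has one work tape, makes boundedly many replications, makes only focused resolving moves in the antecedent, revisits each move on the run tape boundedly often, and completes every move that it starts in its buffer.

All these conditions concern only plays in which the environment does not make the first illegal move. When verifying a solution, we consider only such plays.

### The system CL12

For $Y=(G_1,\dots,G_m\mathrel{\circ\!\!-}H)$, let $\|Y\|$ be $\bigwedge_j\|G_j\|\to\|H\|$. Call $Y$ *stable* if $\|Y\|$ is classically valid. A proof is a finite list of sequents, each following from earlier ones by one of these rules.

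- **Choose.** $Y$ follows from the result of resolving one machine site of $Y$. A quantifier may be instantiated by a constant, or by a variable not bound in the premise.
- **Replicate.** $Y$ follows from the result of repeating one of its antecedent formulas at the end of the antecedent.
- **Wait.** A stable $Y$ follows from any set of premises that contains both resolutions of each binary environment site, and a resolution of each quantified environment site by a variable not in $Y$.

## 3. Walking up a proof

Fix a $b$-line proof of $X$. It is decidable whether a line follows from an earlier one by Choose or Replicate. If it does, fix such an inference. Every other line is a *Wait line*: it is stable, and its required premises can be found among the earlier lines.

The *walk* is the following strategy for $X$. It maintains a line $Y$, initially $X$, and a map $e$ from variables and constants to constants. Write $Ye$ for the result of simultaneously replacing each constant and free variable $p$ of $Y$ by $e(p)$.

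The walk first waits for the values of the free variables of $X$. Initially $e$ gives these variables their values, fixes the constants of $X$, and sends everything else to $0$.

Each formula of $Y$ corresponds to a leaf or to the succedent, and has a *queue*, initially empty. Every further environment move joins the queue of each formula that it affects. The steps of the walk are as follows, and each may be taken after any finite delay.

- **At a Choose line,** resolve the site as the inference does, in that formula only. If the inference substitutes $p$, play $e(p)$. Go to the premise.
- **At a Replicate line,** replicate the leaf and give its queue to both children. Go to the premise.
- **At a Wait line,** wait until some queue is nonempty, and then *accept* the first move of some such queue. That is, remove it and go to the premise that resolves the same site in the same way. If the move supplies $c$ where the premise has the new variable $y$, set $e(y)=c$.

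**Lemma 1.** *The walk moves legally. Once started, it takes fewer than $b$ steps and then stays at a Wait line $Y$ forever. The final position is $Ye$, and $\|Ye\|$ is valid. Hence the walk wins $X$ under every interpretation.*

*Proof.* The invariant is that *the queued moves lead legally from $Ye$ to the actual position.* It holds initially, and new environment moves and Replicate steps preserve it.

At a Choose step, all queued moves take place inside environment sites of $Ye$. Sites are disjoint, and resolving one changes neither the others nor their addresses. So the machine's move is legal and commutes with the queued moves.

At a Wait step, the accepted move is legal in $Ye$, so the required premise exists. Since $y$ does not occur in $Y$, changing $e(y)$ affects only the resolved site. The invariant is again preserved.

Every step goes to an earlier line. The walk therefore ends at a Wait line $Y$ whose queues stay empty, so the final position is $Ye$. The formula $\|Ye\|=\|Y\|e$ is a substitution instance of a valid formula. ∎

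## 4. Proof of Theorem A

**(1) implies (3).** We implement the walk without using the work tape. There are fewer than $b$ replications, so the possible skeletons of runs form a finite set, computable from the proof.

The machine reads the run tape from left to right. Its finite control holds the skeleton read so far, the steps taken so far, and a name for $e(p)$ for each variable or constant $p$ of the proof. A name is $0$, a constant of $X$, or a *pointer* $[k]$ to the constant in the $k$-th move on the tape.

The queue of a leaf consists of the environment moves addressed to it or its ancestors, less those already accepted along that path. The succedent's queue is similar. So the finite control knows each queue as far as it has read the tape, and reading a move late only delays the walk.

To play a move, the machine writes its skeleton into the buffer, followed by its constant if it has one. For a pointer $[k]$, it finds the $k$-th move by counting labels, copies the constant, and returns the head.

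By Lemma 1 this is a logical solution. It has space $0$ and amplitude $\max(\ell,\kappa)$. It completes every move it starts, its resolving antecedent moves are focused, and it makes fewer than $b$ replications and backward trips. So it is well behaved.

Apart from idling at the end of the tape, it has at any time worked for $O(\ell)$ cycles in total. Only a new environment move ends idling, so no idling occurs between a machine move and the last earlier environment move. The time is therefore linear.

**(3) implies (2)** trivially.

**(2) implies (1).** We use the following observation.

> $(*)$ Suppose that the constant $c$ does not occur in the sequent $Z(y)$, and $y$ is not bound in it. If $Z(c)$ is provable, so is $Z(y)$.

Indeed, in a proof of $Z(c)$, first rename $y$ to an unused variable, and then replace $c$ by $y$ throughout. Both operations preserve every rule.

Let $X$ be unprovable and fix any machine. The environment gives the free variables distinct constants not in $X$. By $(*)$ the resulting position is unprovable. Two facts now apply.

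- Every legal machine move preserves unprovability. The old position follows from the new one by Replicate or Choose, with Choose used repeatedly if the move is unfocused.
- In a stable unprovable position, the environment has a move preserving unprovability. Some premise required by Wait is unprovable. By $(*)$ it remains so when its new variable, if any, is replaced by a new constant.

Each such environment move removes a choice operator, so finitely many of them make the position unstable. The environment makes these moves in cycle $0$ and directly after each machine move. If the machine ever moves illegally, it loses. Otherwise every cycle ends in an unstable position.

Let $\Sigma$ consist of $\neg\|F'\|$, where $F'$ is the final succedent, and of $\|A\|$ for all antecedent limits $A$. Any finitely many limits occur together with $F'$ in the position at the end of some cycle. That position is unstable, so every finite subset of $\Sigma$ is satisfiable. By compactness $\Sigma$ has a model, and under this interpretation the machine loses. ∎

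## 5. From solutions to functions

Let $N$ solve a formula $E$ in nondecreasing amplitude $a$, space $s$ and time $t$. The behaviour of $N$ may depend on when its adversary moves, so we fix one timing. Write a finite run as
$$\Phi=B_0\ \top\alpha_1\ B_1\ \cdots\ \top\alpha_k\ B_k ,$$
where each $B_j$ is a possibly empty block of $\bot$-moves. The *replay* of $\Phi$ is the play of $N$ in which the environment plays $B_0$ in cycle $0$, plays $B_j$ directly after the $j$-th move of $N$ in the same cycle, and does nothing else.

Call $\Phi$ *good* if it is a legal run of $E$ and the first $k$ moves of $N$ in the replay are $\alpha_1,\dots,\alpha_k$. For good $\Phi$, let $\operatorname{next}(\Phi)$ be the $(k+1)$-st move of $N$ in the replay, if there is one.

A *transducer* is an ordinary Turing machine with read-only input and write-only output. Only its work tapes count as space.

**Lemma 2.** *Every legal run without $\top$-moves is good. From $N$ and $E$ one can construct a transducer $Q$ such that the following hold for every good $\Phi$ whose moves have magnitude at most $L$.*

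1. *Every legal extension $\Phi\,\bot\beta$ is good.*
2. *If $\operatorname{next}(\Phi)=\alpha$, then $\Phi\,\top\alpha$ is good and $\alpha$ has magnitude at most $a(L)$. On input $\Phi$, $Q$ outputs $\alpha$ and halts within $O(t(L)+L)$ steps.*
3. *If $\operatorname{next}(\Phi)$ is undefined, then $\Phi$ is won by $\top$, and $Q$ does not halt on $\Phi$.*
4. *In either case $Q$ uses space $O(s(L))$.*

*Proof.* The first sentence is the case $k=0$ of the definition. Appending $\bot\beta$ changes the replay only after the first $k$ moves of $N$ have been made, which gives (1).

The run of the replay is $\Phi$ followed only by $\top$-moves. The environment has thus played legally. Since $N$ is a solution, this run is legal and won by $\top$, and the bounds on $N$ apply with background at most $L$. If $\operatorname{next}(\Phi)$ is undefined, the run is $\Phi$ itself. If $\operatorname{next}(\Phi)=\alpha$, then $\Phi\,\top\alpha$ is legal and has the same replay as $\Phi$, so it is good.

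The transducer $Q$ first scans $\Phi$ to find $k$, which is at most the number of choice operators in $E$. This takes $O(L)$ steps. It then simulates the replay step for step, using its input as the run tape.

After $j$ moves of $N$, the true run tape is the part of $\Phi$ before its $(j+1)$-st label $\top$, or all of $\Phi$ if $j=k$. So $Q$ simply presents that label to $N$ as a blank. For this it keeps $j$, and the number of labels $\top$ to the left of the head, in its finite control. It ignores what $N$ writes to the buffer while $j<k$, outputs it while $j=k$, and halts at move $k+1$.

Thus $Q$ uses only the work space of $N$. In the replay the environment moves only in cycle $0$ and in cycles where $N$ moves. Hence each move of $N$ comes within $t(L)$ cycles of its previous move, or of the start. A halting simulation therefore lasts at most $(k+1)\,t(L)$ steps. ∎

## 6. Proof of Theorem B

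Let $\operatorname{next}_i$ and $Q_i$ be given by Lemma 2 for $N_i$ and $E_i$. We describe one algorithm $M$, of which $M_1$ and $M_2$ are two implementations.

### The algorithm

$M$ follows the walk in an imaginary play of $X$. The moves in the succedent are those of the real play of $F$. The free variables of $F$ take their real values, and the other free variables of $X$ take the value $0$. The environment's antecedent moves are supplied by $M$ itself.

Each leaf of the $i$-th tree has a *history*, which is a run of $E_i$. It consists of the $\bot$-moves giving the free variables of $E_i$ their values, followed by the resolving moves made along the path to that leaf, with labels exchanged. Thus an antecedent Choose step appends a $\bot$-move to a history, and a Replicate step duplicates a history.

At a Wait line, $M$ holds a *race*. It starts the appropriate $Q_i$ on each history, discarding all output, and repeats the following *round*.

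1. Read any new real moves. If the succedent's queue is nonempty, accept its first move.
2. Otherwise advance each computation by one step. If some computation halts, choose one, say $Q_i$ on $\Phi$. Let the imaginary environment play $\operatorname{next}_i(\Phi)$ at that leaf, and accept this move.

As soon as a move is accepted, the race ends and its computations are abandoned.

### Correctness and amplitude

By induction on the steps, using Lemmas 1 and 2, all histories are good and the imaginary play is legal. By Lemma 1, the walk ends at a Wait line $Y$, the final position is $Ye=(A_1,\dots,A_m\mathrel{\circ\!\!-}F')$, and $\|Ye\|$ is valid.

The last race never ends, so none of its computations halts. By Lemma 2, every history is then won by $\top$, which means that every $\|A_j\|$ is true. Hence $\|F'\|$ is true, and $M$ wins the real play.

For the bounds, fix a cycle $u$ with background $\ell$. Real environment moves from cycle $u$ on do not affect what $M$ does up to $u$, so we may assume there are none.

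Initially, the values of $e$ and the constants in histories have length at most $\max(\ell,\kappa)\le a(\ell)$. A new constant comes either from the real environment or from one application of some $\operatorname{next}_i$. By Lemma 2(2), after $r$ steps all these lengths are at most $a^{r+1}(\ell)$, which is at most $R$ because $r<b$.

So $M$ has amplitude $R$, and the real run and all histories have length $O(R)$. Put $\tau=t(R)+R$. On a history, $Q_i$ uses space $O(s(R))$, and time $O(\tau)$ if it halts.

### Implementation

As in Section 4, the finite control holds skeletons and names, but there is now one more kind of name. A *recipe* is a word whose letters are

- explicit symbols;
- pointers $[k]$ to constants on the real run tape;
- *calls* $[i,\sigma]$, where $\sigma$ is the recipe of a history $\Phi$ on which $Q_i$ has been seen to halt. The call denotes the constant in $\operatorname{next}_i(\Phi)$.

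The *value* of a recipe is the concatenation of what its letters denote. Its *depth* is the nesting depth of its calls.

$M$ keeps each history and each $e(p)$ as a recipe. When a computation ends a race, $M$ runs it once more to read off the skeleton of its output, and names the constant, if any, by a call.

At the level of skeletons and recipes, each step has finitely many legal outcomes, and there are fewer than $b$ steps. So only finitely many recipes can arise. They have depth less than $b$ and can be listed from the proof, so they fit in the finite control. If $M$ meets an illegal skeleton, it does nothing further.

It remains to run $Q_i$ on the value of a recipe, and to *print* such a value, that is, emit it symbol by symbol. Real moves are made by printing into the buffer.

**Lemma 3.** *Both tasks can be done by either of two methods, at the following costs.*

| method | space | printing | starting $Q_i$ | one step of $Q_i$ |
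|---|---|---|---|---|
| store | $O(s(R)+R)$ | $O(\tau)$ | $O(\tau)$ | $O(1)$ |
| recompute | $O(s(R)+\log R)$ | $O(\tau^{b+1})$ | $O(1)$ | $O(\tau^{b+1})$ |

*Proof.* Print a recipe letter by letter. For a pointer, copy from the run tape and return the head, in time $O(R)$. For a call $[i,\sigma]$, run $Q_i$ on the value of $\sigma$ and emit the part of its output after $\#$. This run halts after $O(\tau)$ steps of $Q_i$.

The recursion has bounded depth, and each level gets its own tapes. They are cleared after a call, in time proportional to its duration. The methods differ only in how $Q_i$ receives its input.

*Store.* Print $\sigma$ once onto a work tape, using $O(R)$ cells, and run $Q_i$ on that tape. Printing a recipe then involves boundedly many runs of transducers, each of cost $O(\tau)$.

*Recompute.* Keep the position $h$ of the input head of $Q_i$ in binary. Before each step of $Q_i$, print $\sigma$ afresh, count its symbols, and retain only the $h$-th (a blank if there is none). This uses $O(\log R)$ extra cells per level. A step costs one printing of $\sigma$, plus $O(R\log R)=O(\tau^2)$ for counting. By induction on $j$, a recipe of depth $j$ is printed in time $O(\tau^{j+2})$. Since $j\le b-1$, the bounds follow. ∎

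Let $M_1$ store and $M_2$ recompute. There are at most $b$ races, each with at most $n+b$ computations. Give each of these computations its own tapes, so that abandoned ones need no clearing. Both machines are constructed from the proof and the $N_i$ alone.

**Space.** The bounds follow at once from Lemma 3. They hold during the endless last race too, by Lemma 2(4) and because output is discarded there.

**Time.** Suppose $M$ moves in cycle $u$. Let $v$ be the last earlier cycle with a real environment move, or $0$ if there is none. All races begun before $u$ have ended.

- A race ended by a halting computation has $O(\tau)$ rounds.
- A race ended by a real move has at most two rounds after $v$, because that move was on the tape by cycle $v$.

The values of the free variables were also on the tape by cycle $v$, and reading new real moves takes $O(R)$ time in total. The remaining work between $v$ and $u$ consists of $O(\tau)$ transducer steps, counting the reruns, and boundedly many starts and printings. By Lemma 3, $u-v$ is $O(\tau)$ for $M_1$ and $O(\tau^{b+2})$ for $M_2$. This proves Theorem B. ∎

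## References

1. G. Japaridze, On the system CL12 of computability logic, *Logical Methods in Computer Science* 11(3:1) (2015), 1–71. arXiv:1203.0103.
2. G. Japaridze, A logical basis for constructive systems, *Journal of Logic and Computation* 22 (2012), 605–642. arXiv:1003.0425.
3. G. Japaridze, A survey of computability logic. arXiv:1612.04513.
4. G. Japaridze, Build your own clarithmetic II: Soundness, *Logical Methods in Computer Science* 12(3:12) (2016), 1–62. arXiv:1510.08566.
5. G. Japaridze, Propositional computability logic I, *ACM Transactions on Computational Logic* 7 (2006), 302–330. arXiv:cs/0404023.
6. L. J. Stockmeyer and A. R. Meyer, Word problems requiring exponential time, *Proc. 5th ACM STOC* (1973), 1–9.
7. N. D. Jones, Space-bounded reducibility among combinatorial problems, *Journal of Computer and System Sciences* 11 (1975), 68–85.
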